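\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\legendre}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short count of $D_4$-extensions by multi-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Hansen and Zanoli for the number of $D_4$-extensions of $\QQ$ with bounded multi-invariants, and obtain a smaller error term. All oscillating terms are handled by one estimate, which needs only the P\'olya--Vinogradov inequality. The leading constant comes from the non-degeneracy of the Hilbert symbol.
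\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Malle's conjecture \cite{Mal04} predicts how many number fields have a given Galois group $G$ and bounded discriminant. Following a question of Ellenberg and Venkatesh \cite[Question 4.5]{EV05}, Gundlach \cite{Gun22} replaced the discriminant by several invariants $\inv_i$, one for each type of tame ramification. His heuristic says that the number of $G$-extensions with $\inv_i\leq X_i$ for every $i$ should grow like a constant times $\prod_i X_i$, and he proved this for abelian $G$.

Shankar and Thorne \cite{ST24} obtained a version for $S_3$, and Hansen and Zanoli \cite{HZ25} treated the dihedral group $D_4$ of order $8$. Since then, Hansen \cite{Han26} has settled the case of $Q_8$ through a finer study of similar character sums. Alberts and Bucur \cite{AB26} have continued the multiple Dirichlet series of $D_4$-extensions meromorphically, with applications to counting by a single invariant.

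The purpose of this paper is to simplify the proof for $D_4$. For $\bm X=(X_1,\dots,X_4)$, let $\MM(\bm X)$ be the number of pairs $(M,\sigma)$, where $M\subset\overline\QQ$ is Galois over $\QQ$ and $\sigma:\Gal(M/\QQ)\to D_4$ is an isomorphism, such that the invariants of Definition \ref{def:inv} satisfy $\inv_i\leq X_i$ for $1\leq i\leq 4$. Throughout, we put
\[
X=\max_{1\leq i\leq 3}X_i,\qquad Y=\min_{1\leq i\leq 4}X_i,\qquad L=1+\log X,\qquad
P=\prod_{p>2}\Big(1-\frac1p\Big)^4\Big(1+\frac4p\Big).
\]

\begin{theorem}\label{thm:main}
For all $X_1,X_2,X_3,X_4\geq 1$ we have, with an absolute implied constant,
\begin{equation}\label{eq:main}
\MM(\bm X)=\frac{27}{8}\,P\,X_1X_2X_3X_4\,\Big(1+O\big(Y^{-1/8}L^{9/2}\big)\Big).
\end{equation}
In particular, if $Y\gg(\log X)^A$ for some $A>111$, the relative error is $O\big((\log X)^{(111-A)/19}\big)$.
\end{theorem}

The last assertion is \cite[Theorem 1.4]{HZ25}. Formula \eqref{eq:main} is already an asymptotic when $A>36$. Some condition of this kind is necessary, see Remark \ref{rmk:necessary}.

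As in \cite{HZ25}, we count the quadratic twists above each biquadratic field and expand the result into a character sum in six variables with two main terms. This expansion follows Friedlander and Iwaniec \cite{FI10} and Rome \cite{Rom18}. In \cite{HZ25} the sum is then cut into regions by a parameter. Some regions are handled by a bilinear estimate quoted from \cite{FI10}, the others by weighted character sums and a triple M\"obius inversion, and the parameter is optimized.

Our main simplification is that no such parameter is needed. Each variable occurs in a Jacobi symbol against a \emph{product} of two others. Averaging over this product saves a power of the length of the sum, whether the modulus is small or large (Lemma \ref{lem:char}). One application of this bound removes all the oscillating terms. We also leave the fourth invariant unsummed until the end, so no weights appear and the main term is a plain count of square-free tuples. On the algebraic side we need no minimally ramified extensions, splitting tables or $2$-adic case distinctions.

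Several ingredients are borrowed. The description of extensions by cochains and generators of tame inertia follows Koymans and Pagano \cite{KP23}, and is also used in \cite{Han26}. Frei and Sofos \cite[Section 1]{FS26} use Hilbert reciprocity to exchange complementary divisors, as we do in \eqref{eq:sym}. The bound \eqref{eq:meansquare} is a weak form of the mean value theorems of Jutila \cite{Jut73} and Armon \cite{Arm99}; we prove it by a short classical argument and do not use their results.

Section \ref{sec:inv} expresses the invariants in coordinates. Section \ref{sec:param} gives an exact count for prescribed invariants, which Section \ref{sec:count} turns into a character sum. Section \ref{sec:lemmas} contains two analytic lemmas, and Section \ref{sec:proof} proves the theorem. Section \ref{sec:remarks} comments on the constant and on the range of validity.

\section{Multi-invariants in coordinates}\label{sec:inv}

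Let $\Gamma=\Gal(\overline\QQ/\QQ)$ and $D_4=\langle r,s\mid r^4=s^2=(rs)^2=1\rangle$. All maps on $\Gamma$ are assumed continuous. The pairs $(M,\sigma)$ correspond to the surjective homomorphisms $\Gamma\to D_4$. For each odd prime $p$, fix an inertia group $I_p\subset\Gamma$.

\begin{definition}\label{def:inv}
Let $\varphi:\Gamma\to D_4$ be a homomorphism. For $i=1,2,3,4$, the invariant $\inv_i(\varphi)$ is the product of the odd primes $p$ for which $\varphi(I_p)$ is conjugate to $\langle s\rangle$, $\langle rs\rangle$, $\langle r\rangle$, $\langle r^2\rangle$ respectively.
\end{definition}

The four invariants form a tuple $\bm m$ of positive integers whose product is odd and square-free. We call such tuples \emph{admissible}.

Identify $D_4$ with $\FF_2^3$ under the law
\[
(x,y,z)(x',y',z')=(x+x',\;y+y',\;z+z'+xy'),
\]
by taking $s=(1,0,0)$ and $r=(1,1,0)$. For odd $p$, choose $\iota_p\in I_p$ lifting a topological generator of the tame quotient. Wild inertia is a pro-$p$ group, so $\varphi(\iota_p)$ generates $\varphi(I_p)$. Hence $p$ divides $\inv_1$, $\inv_2$, $\inv_3$, $\inv_4$ exactly when, respectively,
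\begin{equation}\label{eq:types}
\varphi(\iota_p)=(1,0,*),\qquad(0,1,*),\qquad(1,1,*),\qquad(0,0,1).
\end{equation}
The homomorphisms $\Gamma\to\FF_2$ are the characters $\chi_t$ attached to $\QQ(\sqrt t)$, for square-free integers $t$ of either sign. We have $\chi_t(\iota_p)=1$ if and only if $p\mid t$.

\section{Parameterizing homomorphisms to \texorpdfstring{$D_4$}{D4}}\label{sec:param}

We use the following textbook facts on the Hilbert symbol $(a,b)_v$. For (H1)--(H3) see \cite[Chapter III]{Ser73}. Fact (H4) is \cite[Chapter XIV, \S2]{Ser79} together with the Hasse--Minkowski theorem.
\begin{itemize}
\item[(H1)] The symbol is a non-degenerate symmetric bilinear form on $G_v=\QQ_v^\times/\QQ_v^{\times2}$, and $(a,-a)_v=1$.
\item[(H2)] If $p$ is odd and $b$ is a $p$-adic unit, then $(a,b)_p=\legendre bp^{v_p(a)}$.
\item[(H3)] For $a,b\in\QQ^\times$ we have $\prod_v(a,b)_v=1$.
\item[(H4)] The class $\chi_a\cup\chi_b\in H^2(\Gamma,\FF_2)$ vanishes if and only if $(a,b)_v=1$ for all places $v$.
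\end{itemize}
Given an admissible $\bm m$ and $\alpha,\beta\in\{\pm1,\pm2\}$, we write
\begin{equation}\label{eq:ab}
a=\alpha m_1m_3,\qquad b=\beta m_2m_3,\qquad S=\{\infty,2\}\cup\{p:p\mid m_1m_2m_3\}.
\end{equation}

\begin{lemma}\label{lem:exact}
Every homomorphism $\Gamma\to D_4$ with invariants $\bm m$ has first two coordinates $(\chi_a,\chi_b)$ for a unique pair $\alpha,\beta\in\{\pm1,\pm2\}$. The number of those belonging to a given pair is
\[
\prod_{v\in S}\big(1+(a,b)_v\big).
\]
\end{lemma}

\begin{proof}
The first two coordinates are homomorphisms to $\FF_2$, and by \eqref{eq:types} they have the stated form exactly when $\inv_i=m_i$ for $i\leq3$. A map $(\chi_a,\chi_b,\gamma)$ is a homomorphism if and only if
\[
\gamma(gg')=\gamma(g)+\gamma(g')+\chi_a(g)\chi_b(g')\qquad(g,g'\in\Gamma),
\]
which says that the coboundary of $\gamma$ is the cocycle $\chi_a\cup\chi_b$. By (H4) and (H2), a solution exists if and only if $(a,b)_v=1$ for all $v\in S$.

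Suppose that $\gamma_0$ is a solution. The solutions are then the maps $\gamma_0+\chi_t$ with $t$ square-free. By \eqref{eq:types}, the condition $\inv_4=m_4$ prescribes $\gamma_0(\iota_p)+\chi_t(\iota_p)$ for each $p\notin S$, and nothing else. It therefore determines which primes outside $S$ divide $t$. These are finite in number, as $\gamma_0(\iota_p)=0$ for almost all $p$. The sign of $t$ and its divisibility by the primes in $S$ remain free, which gives $2^{|S|}$ choices.
\end{proof}

\section{Counting \texorpdfstring{$D_4$}{D4}-extensions}\label{sec:count}

Let $w(a,b)=(1+(a,b)_\infty)(1+(a,b)_2)\in\{0,4\}$. This depends only on $\alpha$, $\beta$ and the classes of the $m_i$ modulo $8$. Multiplying out the factors at the odd primes gives
\[
\prod_{v\in S}\big(1+(a,b)_v\big)=\sum_{\substack{k_i\ell_i=m_i\\ i=1,2,3}}F(\bm k,\bm\ell),
\qquad F(\bm k,\bm\ell)=w(a,b)\prod_{p\mid k_1k_2k_3}(a,b)_p .
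\]
If $w(a,b)\neq0$, then $\prod_{p\mid m_1m_2m_3}(a,b)_p=1$ by (H3). Thus
\begin{equation}\label{eq:sym}
F(\bm k,\bm\ell)=F(\bm\ell,\bm k).
\end{equation}
By (H2), using $(a,b)_p=(a,-ab)_p=(a,-\alpha\beta m_1m_2)_p$ when $p\mid m_3$, we also have
\begin{equation}\label{eq:jacobi}
F(\bm k,\bm\ell)=w(a,b)\legendre{\beta m_2m_3}{k_1}\legendre{\alpha m_1m_3}{k_2}\legendre{-\alpha\beta m_1m_2}{k_3}.
\end{equation}

A homomorphism with $m_1,m_2>1$ is surjective, since any two elements $(1,0,*)$ and $(0,1,*)$ generate $D_4$. By Lemma \ref{lem:exact}, each $\bm m$ arises from $O(\tau(m_1)\tau(m_2)\tau(m_3))$ homomorphisms, where $\tau$ is the divisor function. So only $O(X_1X_2X_3X_4Y^{-1}L^2)$ homomorphisms with $\inv_i\leq X_i$ fail to be surjective.

Now sum Lemma \ref{lem:exact} over $\alpha,\beta$ and all admissible $\bm m$ with $m_i\leq X_i$. Write $\bm1=(1,1,1)$. By \eqref{eq:sym}, the terms $\bm k=\bm 1$ and $\bm\ell=\bm 1$ both equal $w(a,b)$. They are distinct terms except for the $O(X_4)$ tuples with $m_1m_2m_3=1$. Therefore
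\begin{equation}\label{eq:split}
\MM(\bm X)=2T+E+O\big(X_1X_2X_3X_4Y^{-1}L^2\big),
\end{equation}
where
\[
T=\sum_{\alpha,\beta}\sum_{\bm m}w(a,b),\qquad
E=\sum_{\alpha,\beta}\sum_{\bm m}\sum_{\substack{k_i\ell_i=m_i\\ \bm k\neq\bm1,\ \bm\ell\neq\bm1}}F(\bm k,\bm\ell).
\]

\section{Analytic Lemmas}\label{sec:lemmas}

The P\'olya--Vinogradov inequality \cite[Chapter 23]{Dav00} states that the sum of a non-principal character modulo $q$ over any interval is $O(q^{1/2}\log q)$. Let $h(R)=\sum_{e\mid R}e^{-3/4}$, so that
\begin{equation}\label{eq:h}
h(RR')\leq h(R)h(R'),\qquad\sum_{R\leq x}h(R)\leq\zeta(7/4)\,x.
\end{equation}
We write $\sum^\flat$ for a sum over odd square-free $q>1$. Note that the next lemma assumes nothing about the relative sizes of $Q$ and $N$.

\begin{lemma}\label{lem:char}
Let $Q,N\geq1$ and $\LL=\log(2QN)$. Let $J\subset(0,N]$ be an interval, $c$ an odd integer and $R$ a positive integer. Then
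\[
\sideset{}{^\flat}\sum_{q\leq Q}\tau(q)\,\Bigg|\sum_{\substack{n\in J,\ n\equiv c\bmod 8\\ \gcd(n,R)=1}}\mu^2(n)\legendre nq\Bigg|\ll h(R)\,QN^{3/4}\LL^{5/2}.
\]
\end{lemma}

\begin{proof}
Let $S_q$ be the sum of $\legendre nq$ over all $n\in J$ with $n\equiv c\bmod8$. We claim that
\begin{equation}\label{eq:meansquare}
\sideset{}{^\flat}\sum_{q\leq Q}S_q^2\ll QN^{3/2}\LL^2.
\end{equation}
If $8c'\equiv c\bmod q$, then $\legendre{8j+c}{q}=\legendre8q\legendre{j+c'}{q}$. So P\'olya--Vinogradov gives $S_q^2\ll Q\LL^2$, which proves the claim when $Q\leq N^{3/2}$. Otherwise, extend the sum to all odd $q$ and expand the square:
\[
\sideset{}{^\flat}\sum_{q\leq Q}S_q^2\leq\sum_{n,n'\leq N}\Bigg|\sum_{\substack{q\leq Q\\ q\text{ odd}}}\legendre{nn'}{q}\Bigg|\ll QN^{3/2}+N^3\LL\ll QN^{3/2}\LL.
\]
Indeed, for each $n$ at most $N^{1/2}$ values of $n'$ make $nn'$ a square. For every other pair the inner sum is that of a non-principal character modulo $4nn'$, and is $O(N\LL)$ by P\'olya--Vinogradov. This proves \eqref{eq:meansquare}. Since $\sum_{q\leq Q}\tau(q)^2\ll Q\LL^3$, the Cauchy--Schwarz inequality yields
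\begin{equation}\label{eq:firstmoment}
\sideset{}{^\flat}\sum_{q\leq Q}\tau(q)|S_q|\ll QN^{3/4}\LL^{5/2}.
\end{equation}
The condition that $n$ is square-free and coprime to $R$ has indicator function
\[
\sum_{e\mid R}\ \sum_{\substack{\gcd(d,R)=1\\ d^2e\mid n}}\mu(d)\mu(e).
\]
Only odd $d,e$ with $d^2e\leq N$ occur. For each such pair, substitute $n=d^2en'$ and apply \eqref{eq:firstmoment} with $N/(d^2e)$ in place of $N$. The lemma follows, because $\sum_{e\mid R}\sum_d(d^2e)^{-3/4}\ll h(R)$.
\end{proof}

The second lemma is a standard convolution argument.

\begin{lemma}\label{lem:squarefree}
Let $\varepsilon_1,\dots,\varepsilon_4$ be odd. The number of admissible $\bm m$ with $m_i\leq X_i$ and $m_i\equiv\varepsilon_i\bmod 8$ for all $i$ is $8^{-4}PX_1X_2X_3X_4\big(1+O(Y^{-1/4})\big)$.
\end{lemma}

\begin{proof}
Define $\lambda$ on quadruples of odd positive integers by
\[
\sum_{\bm d}\frac{\lambda(\bm d)}{d_1^{u_1}\cdots d_4^{u_4}}=\prod_{p>2}\bigg(\Big(1+\sum_{i=1}^4p^{-u_i}\Big)\prod_{i=1}^4\big(1-p^{-u_i}\big)\bigg),
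\]
so that $\mu^2(m_1m_2m_3m_4)=\sum_{d_i\mid m_i}\lambda(\bm d)$ for odd $m_i$. Each Euler factor is one fixed polynomial in the $p^{-u_i}$, with no linear terms. Hence $\sum_{\bm d}|\lambda(\bm d)|(d_1\cdots d_4)^{-3/4}$ converges, and $\sum_{\bm d}\lambda(\bm d)/(d_1\cdots d_4)=P$.

Put $x_i=X_i/d_i$. There are $x_i/8+O(\min(1,x_i))$ multiples of $d_i$ up to $X_i$ in the class $\varepsilon_i$ modulo $8$. As $\min(1,x)$ is at most both $x$ and $x^{3/4}$, the product of these four counts is
\[
\frac{x_1x_2x_3x_4}{8^4}+O\Big(\sum_jx_j^{3/4}\prod_{i\neq j}x_i\Big)
=\frac{X_1X_2X_3X_4}{8^4\,d_1\cdots d_4}+O\bigg(\frac{X_1X_2X_3X_4\,Y^{-1/4}}{(d_1\cdots d_4)^{3/4}}\bigg).
\]
Multiply by $\lambda(\bm d)$ and sum over $\bm d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The oscillating terms}
Sort the terms of $E$ into $O(1)$ classes according to $\alpha$, $\beta$ and which of the six variables $k_i,\ell_i$ equal $1$. Fix a class. Since $\bm k\neq\bm1$ and $\bm\ell\neq\bm1$, there are indices $i,j$, possibly equal, with $k_i>1$ and $\ell_j>1$ throughout the class. Some index in $\{1,2,3\}$ differs from both. Say that it is $3$; the other cases are identical, by the symmetric shape of \eqref{eq:jacobi}. Then
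\[
k_1k_2>1\qquad\text{and}\qquad\ell_1\ell_2>1
\]
throughout the class. We bound the contribution $E'$ of its terms with $k_3\leq\ell_3$. By \eqref{eq:sym}, the same argument with $\bm k$ and $\bm\ell$ exchanged applies to the terms with $\ell_3<k_3$.

In $E'$ we have $k_3\leq X_3^{1/2}$. Put
\[
q=k_1k_2,\qquad R=\ell_1\ell_2k_3m_4,
\]
and sum over $n=\ell_3$ first, one odd class $c$ modulo $8$ at a time. The variable $n$ runs over the square-free integers coprime to $qR$ in an interval $J(k_3)\subset(0,X_3/k_3]$, which depends only on $k_3$ and the class of terms that we fixed. By \eqref{eq:jacobi}, the summand is $\legendre nq$ times a factor which is independent of $n$ and at most $4$ in absolute value. We may drop the condition $\gcd(n,q)=1$, as the symbol enforces it. Each $q$ is odd, square-free and greater than $1$, and comes from at most $\tau(q)$ pairs $(k_1,k_2)$. Thus
\[
E'\ll\sum_{c}\ \sum_{\substack{\ell_1\leq X_1,\ \ell_2\leq X_2\\ k_3\leq X_3^{1/2},\ m_4\leq X_4}}\ \sideset{}{^\flat}\sum_{q\leq\frac{X_1X_2}{\ell_1\ell_2}}\tau(q)\,\Bigg|\sum_{\substack{n\in J(k_3),\ n\equiv c\bmod8\\ \gcd(n,R)=1}}\mu^2(n)\legendre nq\Bigg|.
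\]
We apply Lemma \ref{lem:char}, in which $\LL\leq\log(2X^3)\ll L$. With \eqref{eq:h} and partial summation we obtain
\begin{align*}
E'&\ll X_1X_2X_3^{3/4}L^{5/2}\sum_{\ell_1\leq X_1}\frac{h(\ell_1)}{\ell_1}\sum_{\ell_2\leq X_2}\frac{h(\ell_2)}{\ell_2}\sum_{k_3\leq X_3^{1/2}}\frac{h(k_3)}{k_3^{3/4}}\sum_{m_4\leq X_4}h(m_4)\\
&\ll X_1X_2X_3^{7/8}X_4L^{9/2}.
\end{align*}
Summing over the classes gives
\begin{equation}\label{eq:E}
E\ll X_1X_2X_3X_4\,Y^{-1/8}L^{9/2}.
\end{equation}

\subsection{The main term}
Splitting $T$ into residue classes modulo $8$ and using Lemma \ref{lem:squarefree}, we find
\[
T=\frac{W}{8^4}\,PX_1X_2X_3X_4\big(1+O(Y^{-1/4})\big),\qquad
W=\sum_{\bm\varepsilon\in\{1,3,5,7\}^4}\ \sum_{\alpha,\beta}w(\alpha\varepsilon_1\varepsilon_3,\beta\varepsilon_2\varepsilon_3).
\]
Fix one of the $16$ pairs $(\varepsilon_3,\varepsilon_4)$. The class of a rational number in $G_\infty\times G_2$ records its sign, the parity of its $2$-adic valuation and its odd part modulo $8$. So, as $\alpha$ and $\varepsilon_1$ vary, $\alpha\varepsilon_1\varepsilon_3$ runs exactly once through $G_\infty\times G_2$. The same holds independently for $\beta\varepsilon_2\varepsilon_3$. By the non-degeneracy in (H1),
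\begin{equation}\label{eq:local}
\sum_{a,b\in G_v}\big(1+(a,b)_v\big)=|G_v|^2+|G_v|.
\end{equation}
Since $|G_\infty|=2$ and $|G_2|=8$, we get $W=16\cdot6\cdot72$, and hence $2W/8^4=27/8$. Together with \eqref{eq:split} and \eqref{eq:E}, this proves \eqref{eq:main}.

Finally, let $Y\gg(\log X)^A$ with $A>111$. If $\log X\geq1$, then
\[
Y^{-1/8}L^{9/2}\ll(\log X)^{(36-A)/8}\leq(\log X)^{(111-A)/19}.
\]
If $\log X<1$, the left side is bounded and the right side exceeds $1$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{The leading constant and the range of validity}\label{sec:remarks}

\begin{remark}
Hansen and Zanoli \cite[Section 7]{HZ25} match their constant with the prediction of Loughran and Santens \cite{LS24}, using a database of $2$-adic fields for the factor at $2$. The local factors can also be read off from \eqref{eq:local}. Over $\QQ_v$, the cochain equation in the proof of Lemma \ref{lem:exact} has $|G_v|$ solutions if $(a,b)_v=1$, and none otherwise. So there are $\frac12|G_v|^2(|G_v|+1)$ homomorphisms $\Gal(\overline{\QQ}_v/\QQ_v)\to D_4$. This is $6$ for $v=\infty$ and $288$ for $v=2$. Dividing by $|D_4|$ recovers their local masses $3/4$ and $36$.
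\end{remark}

\begin{remark}\label{rmk:necessary}
It is suggested in \cite[Remark 1.5]{HZ25} that the asymptotic should hold with no relation between $Y$ and $X$. In fact some relation is needed. In Lemma \ref{lem:exact}, take $\bm m=(1,1,m,1)$ with $m>1$, and $(\alpha,\beta)=(1,-1)$. Then $b=-a$, so every Hilbert symbol is $1$ and we obtain $4\tau(m)$ homomorphisms. They are surjective, because $\chi_m$ and $\chi_{-m}$ are independent. Hence, for large $X_3$,
\[
\MM(\bm X)\geq4\sum_{1<m\leq X_3}\mu^2(2m)\tau(m)\gg X_3\log X_3.
\]
This has larger order than $X_1X_2X_3X_4$ when $X_1=X_2=X_4=(\log X_3)^{1/4}$. These fields contain $\QQ(\sqrt{-1})$ and have three invariants equal to $1$. They do not affect \cite[Conjecture 1.5]{Gun22}, where the invariants are also bounded from below.
\end{remark}

\end{document}
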